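\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}^1_A}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\la x\ra}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[Absence of positive eigenvalues: a short proof]{A short proof of the absence of positive eigenvalues of magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

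\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avramska-Lukarska, Hundertmark and Kova\v{r}\'{\i}k that a magnetic Schr\"odinger operator in $\R^d$, $d\ge2$, has no eigenvalues above an explicit threshold determined by the fields at infinity. Under the original quadratic form hypotheses, the theorem follows from one weighted inequality and one explicit family of weights. No decay of the eigenfunction has to be proved first. The argument also lowers the threshold and removes a smallness condition used in the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and description of main results}

Kato \cite{kato} showed in 1959 that a continuous potential with $V(x)=o(|x|^{-1})$ produces no positive eigenvalues of $-\Delta+V$. Simon \cite{s1} and Agmon \cite{ag} admitted an additional long range part, controlled through its virial $x\cdot\nabla V$. Froese, Herbst, and M.~and T.~Hoffmann-Ostenhof \cite{fhhh,fh} replaced pointwise conditions by relative compactness, using exponentially weighted virial identities. Rough potentials can also be treated by $L^p$ Carleman estimates, see \cite{kt}.

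For the magnetic operator
\[
H=(P-A)^2+V,\qquad P=-i\nabla,
\]
one wants conditions on the field $B$ rather than on the vector potential $A$. Pointwise results of this kind go back to Ikebe and Uchiyama \cite{iu}. Avramska-Lukarska, Hundertmark and Kova\v{r}\'{\i}k \cite{ahk} proved a theorem which requires only quadratic form bounds. Write $\tB(x)=B(x)[x]$ and $V=V_1+V_2$. Let $\beta$, $\omega_1$ and $\omega_2$ be upper bounds at infinity, in the form sense of Section \ref{ssec-hyp}, for $|\tB|$, $|xV_1|$ and $x\cdot\nabla V_2$. Their main result \cite[Thm.~4.8]{ahk} states that $H$ has no eigenvalues above
\begin{equation}\label{Lambda}
\Lambda=\tfrac14\Big(\beta+\omega_1+\sqrt{(\beta+\omega_1)^2+2\omega_2}\,\Big)^2,
\end{equation}
and that an eigenfunction $\psi$ with energy $E\le\Lambda$ cannot satisfy $e^{\mu|x|}\psi\in L^2$ for any $\mu>\sqrt{\Lambda-E}$. (Numbered references to \cite{ahk} are to the arXiv version.) The purpose of this paper is to give a short and complete proof of both statements.

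\subsection{The method}
The proof in \cite{ahk} has three stages. Operator estimates for the dilated vector potential justify a virial identity. An argument by contradiction, along a sequence of weighted eigenfunctions escaping to infinity, then gives faster than exponential decay. Finally, a second weighted estimate shows that the eigenfunction vanishes.

For the first stage we differentiate only the number $q(U_t\varphi)$, where $q$ is the form of $H$, $U_t$ is the dilation group and $\varphi$ is a test function. The resulting scalar differential inequality gives all the domain properties we need.

The other two stages are replaced by a single inequality,
\[
\int W\,e^{2F}|\psi|^2\,dx\le0,
\]
in which $F$ is radial and $W$ is an explicit function of $|x|$, $F'$ and $F''$. For the absence of eigenvalues we take $F'$ to be a pure power on each of three intervals. Then $F$ is bounded, so nothing beyond $\psi\in L^2$ is needed. The function $W$ is positive outside an arbitrarily small ball, and this forces $\psi=0$.

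\subsection{The result}
Theorem \ref{thm-main} gives both statements above with $\Lambda$ replaced by
\begin{equation}\label{Lambda*}
\Lambda_*=\tfrac14\Big(b+\sqrt{b^2+2\omega_2}\,\Big)^2,\qquad b=\sqrt{\beta^2+\omega_1^2}\,.
\end{equation}
We have $\Lambda_*\le\Lambda$, with strict inequality when $\beta\omega_1>0$. Our hypotheses are Assumptions 2.3--2.8 of \cite{ahk}. The last stage of the proof in \cite{ahk} also uses Assumption 2.9 there, which requires the global relative bounds of $|\tB|^2$, $|xV_1|^2$, $V_1$ and $x\cdot\nabla V_2$ to be small. Here these bounds may have any size.

\subsection{Relation to previous works}
The closest work is \cite{ahk}. From it we take the setting, the use of the Poincar\'e gauge together with dilations, the symmetric difference quotient, and the treatment of $V_1$ without differentiating it. None of its results is used. The later extension to Pauli and Dirac operators \cite{hk} adapts the method of \cite{ahk}, relies on its dilation estimates, and keeps the smallness condition.

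Evaluating the virial of $e^F\psi$ in two ways is the idea of \cite{fhhh,fh}. Lemma \ref{lem-mourre} is an estimate of Mourre's type \cite{mourre}. The role of invariant domains in virial theorems is well known, see \cite{gg}.

The individual pieces of our weight also have precedents. Absorbing large constants by convexity is a classical device for Carleman estimates \cite[Ch.~VIII]{ho}. Subexponential weights are familiar from the pointwise theory, for which see \cite{iu,uch} and the references there; in that setting we claim no novelty for the improved constant either. Piecewise defined radial phases which flatten at infinity are used for semiclassical resolvent bounds \cite{da,vo,gs}. Our contribution is to combine these ideas into a one-step proof under form hypotheses.

\subsection{Organization of the paper}
Section \ref{sec-setting} contains the definitions and hypotheses. The virial identity and a lower bound for the virial are proved in Section \ref{sec-virial}, and the main theorem in Section \ref{sec-main}. Section \ref{sec-ex} gives two examples.

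\section{Magnetic Schr\"odinger operators and the Poincar\'e gauge}\label{sec-setting}

Throughout, $d\ge2$, $r=|x|$, $\x=(1+r^2)^{1/2}$ and $\U_R=\{r<R\}$. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and the scalar product is antilinear in its first argument. A real quadratic form and its polarization are denoted by the same letter.

\subsection{The magnetic Schr\"odinger operator}
For $A\in L^2_{\rm loc}(\R^d,\R^d)$ put $\Pi=P-A$ and
\[
\h=\{u\in L^2:\Pi u\in L^2\},\qquad \|u\|_A^2=\|\Pi u\|^2+\|u\|^2 .
\]
This is a Hilbert space in which $C_0^\infty(\R^d)$ is dense \cite[Thm.~2.2]{s2}. Multiplication by $\phi\in W^{1,\infty}$ is bounded on $\h$, and $\Pi(\phi u)=\phi\Pi u-iu\nabla\phi$.

A real distribution $T$ is \emph{form bounded} if, for some $\alpha$ and $C$,
\[
\big|T(|\varphi|^2)\big|\le\alpha\|\Pi\varphi\|^2+C\|\varphi\|^2\qquad\text{for all }\varphi\in C_0^\infty .
\]
It is \emph{form small} if one can take $\alpha<1$. We write $\la u,Tu\ra$ for the continuous extension of this form to $\h$. For a function $T$ with $\h\subset\D(|T|^{1/2})$ this is the usual integral. For real $\phi\in W^{1,\infty}$ we have
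\begin{equation}\label{local}
\la\phi v,Tu\ra=\la v,T\phi u\ra,\qquad u,v\in\h .
\end{equation}
This is clear for smooth $\phi$ and $u,v\in C_0^\infty$. The general case follows by mollifying $\phi$ and then approximating $u$ and $v$.

Let $V\in L^1_{\rm loc}$ be form small, and set
\[
q(u)=\|\Pi u\|^2+\la u,Vu\ra,\qquad N(u)=q(u)+\gamma\|u\|^2 .
\]
We fix $\gamma$ so large that $N(u)$ is comparable to $\|u\|_A^2$. The operator $H$ is the self-adjoint operator of the closed form $q$. Thus $Hu=f$ means that $u\in\h$ and $q(v,u)=\la v,f\ra$ for all $v\in\h$. In particular, weak eigenfunctions are eigenfunctions. We need two standard identities.

\begin{lemma}\label{lem-product}
Let $H\psi=E\psi$ and let $\phi\in W^{2,\infty}$ be real. Then $\phi\psi\in\D(H)$ and
\begin{align}
(H-E)(\phi\psi)&=-2i\nabla\phi\cdot\Pi\psi-(\Delta\phi)\psi,\label{product}\\
q(\phi\psi)&=\int\big(E\phi^2+|\nabla\phi|^2\big)|\psi|^2\,dx .\label{energy}
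\end{align}
\end{lemma}

\begin{proof}
For $v\in\h$ we have $q(\phi v,\psi)=E\la v,\phi\psi\ra$. So the product rule and \eqref{local} give
\[
q(v,\phi\psi)-E\la v,\phi\psi\ra=\la\Pi v,-i\psi\nabla\phi\ra-\la-iv\nabla\phi,\Pi\psi\ra .
\]
The components of $\psi\nabla\phi$ lie in $\h$, and moving $\Pi$ off $v$ yields \eqref{product}. Taking $v=\phi\psi$ and real parts yields \eqref{energy}.
\end{proof}

\subsection{The Poincar\'e gauge}
The magnetic field $B$ is a function with values in the real antisymmetric $d\times d$ matrices, and $\tB(x)=B(x)[x]$. As in \cite{ahk}, we put the base point of the gauge at the origin and define
\begin{equation}\label{gauge}
A(x)=\int_0^1\tB(sx)\,ds .
\end{equation}
By antisymmetry, $x\cdot A(x)=0$.

\begin{assumption}\label{ass-1}
For every $R>0$, $\int_{\U_R}r^{2-d}\log^2(R/r)\,|\tB|^2\,dx<\infty$.
\end{assumption}

This implies $\tB\in L^2_{\rm loc}$. It also implies $A\in L^2_{\rm loc}$, so that $H$ is defined. To see this, use Hardy's inequality $\int_0^\infty(\int_t^\infty f)^2dt\le4\int_0^\infty t^2f^2dt$ for $f\ge0$ \cite[Thm.~328]{hlp}. Take $r=Re^{-t}$ and $f(t)=r|\tB(r\vartheta)|$, where $|\vartheta|=1$. Then $r|A(r\vartheta)|\le\int_t^\infty f$, and integration over $\vartheta$ gives
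\[
\int_{\U_R}r^{2-d}|A|^2\,dx\le4\int_{\U_R}r^{2-d}\log^2(R/r)\,|\tB|^2\,dx .
\]

\subsection{Hypotheses}\label{ssec-hyp}
Let $V=V_1+V_2$ with real $V_1,V_2\in L^1_{\rm loc}$.

\begin{assumption}\label{ass-2}
$V$ is form small. The functions $|\tB|^2$, $V_1$, $|xV_1|^2$ and the distribution $x\cdot\nabla V_2$ are form bounded.
\end{assumption}

\begin{assumption}\label{ass-3}
There are $\beta,\omega_1,\omega_2\ge0$ with the following property. For each $\eps>0$ there is $R_\eps>0$ such that all $u\in\h$ supported outside $\U_{R_\eps}$ satisfy
\begin{align*}
|\la u,Vu\ra|+|\la u,V_1u\ra|&\le\eps\|u\|_A^2,\\
\|\tB u\|^2&\le\beta^2\|u\|^2+\eps\|u\|_A^2,\\
\|xV_1u\|^2&\le\omega_1^2\|u\|^2+\eps\|u\|_A^2,\\
\la u,(x\cdot\nabla V_2)u\ra&\le\omega_2\|u\|^2+\eps\|u\|_A^2 .
\end{align*}
\end{assumption}

Assumptions \ref{ass-1}--\ref{ass-3} restate Assumptions 2.3--2.8 of \cite{ahk}. They are in force in Sections \ref{sec-virial} and \ref{sec-main}.

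\section{Dilations and the magnetic virial theorem}\label{sec-virial}

\subsection{Dilations and the form domain}
The unitary group $(U_tu)(x)=e^{td/2}u(e^tx)$ has the generator
\[
X=x\cdot\nabla+\tfrac d2=ix\cdot\Pi+\tfrac d2,
\]
where we used $x\cdot A=0$. Hence $\x^{-1}X:\h\to L^2$ is bounded. For test functions,
\begin{equation}\label{div}
\frac{d}{dt}|U_t\varphi|^2\Big|_{t=0}=2\re\big(\overline\varphi\,X\varphi\big)=\dv\big(x|\varphi|^2\big).
\end{equation}
With the complex vector field $Z=\tB-ixV_1$ we define the \emph{virial form}
\begin{equation}\label{virial-form}
q'(u)=2\|\Pi u\|^2+2\re\la Zu,\Pi u\ra+d\,\la u,V_1u\ra-\la u,(x\cdot\nabla V_2)u\ra .
\end{equation}
Since $\tB$ and $xV_1$ are real, $|Z|^2=|\tB|^2+|xV_1|^2$. By Assumption \ref{ass-2},
\begin{equation}\label{bounded}
|q'(u)|\le C_0N(u)\qquad\text{for all }u\in\h
\end{equation}
with some constant $C_0$.

\begin{lemma}\label{lem-dil}
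The operators $U_t$ form a strongly continuous group on $\h$, and
\begin{equation}\label{integrated}
q(U_tu,U_tv)-q(u,v)=\int_0^tq'(U_su,U_sv)\,ds,\qquad u,v\in\h .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty$. Then $\Pi U_t\varphi=e^tU_t(P-A_t)\varphi$, where by \eqref{gauge}
\[
A_t(x)=e^{-t}A(e^{-t}x)=\int_0^{e^{-t}}\tB(sx)\,ds .
\]
Dilations act continuously on $L^2_{\rm loc}$, so $(A-A_t)/t\to\tB$ in $L^2_{\rm loc}$ as $t\to0$. Therefore
\[
\frac d{dt}\|\Pi U_t\varphi\|^2\Big|_{t=0}=2\|\Pi\varphi\|^2+2\re\la\tB\varphi,\Pi\varphi\ra .
\]
By \eqref{div}, the derivative of $\int V|U_t\varphi|^2dx$ at $t=0$ is
\begin{multline*}
2\re\int V_1\overline\varphi\,X\varphi\,dx+\int V_2\dv\big(x|\varphi|^2\big)\,dx\\
=2\re\la-ixV_1\varphi,\Pi\varphi\ra+d\,\la\varphi,V_1\varphi\ra-\la\varphi,(x\cdot\nabla V_2)\varphi\ra .
\end{multline*}
Adding these and using the group law, we obtain
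\begin{equation}\label{ode}
\frac d{dt}N(U_t\varphi)=\frac d{dt}q(U_t\varphi)=q'(U_t\varphi),\qquad t\in\R .
\end{equation}
Together with \eqref{bounded} this gives $N(U_t\varphi)\le e^{C_0|t|}N(\varphi)$. Moreover, $t\mapsto U_t\varphi$ is continuous in $\h$ because $A\in L^2_{\rm loc}$. The first claim follows by density. For \eqref{integrated}, integrate \eqref{ode}, polarize, and use density again.
\end{proof}

\subsection{The virial identity}

\begin{proposition}\label{prop-virial}
Let $u\in\D(H)$, $E\in\R$ and $f=(H-E)u$. If $\x f\in L^2$, then
\[
q'(u)=2\re\int\overline f\,Xu\,dx .
\]
\end{proposition}

\begin{proof}
Take $v=U_{-t}u$ in \eqref{integrated}. Since $\re\la u,U_tu-U_{-t}u\ra=0$, we get
\begin{align*}
\re\int_0^tq'(U_su,U_{s-t}u)\,ds&=\re q(u,U_tu-U_{-t}u)=\re\la f,U_tu-U_{-t}u\ra\\
&=\re\int_{-t}^t\big\la\x f,\x^{-1}XU_su\big\ra\,ds .
\end{align*}
The last equality holds with any test function in place of $u$, and extends to $\h$ by density. Now divide by $t$ and let $t\to0$. Both integrands are continuous by Lemma \ref{lem-dil}.
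\end{proof}

\subsection{The virial at infinity}

\begin{lemma}\label{lem-mourre}
Let $\lambda>\Lambda_*$. There are $c>1$ and $R_0>0$ such that
\[
q'(u)\ge c\,\big(q(u)-\lambda\|u\|^2\big)
\]
for all $u\in\h$ supported outside $\U_{R_0}$.
\end{lemma}

\begin{proof}
Put $p=\sqrt\lambda$. By \eqref{Lambda*}, $\sqrt{\Lambda_*}$ is the larger root of $2z^2-2bz-\omega_2$, and it is at least $b$. Hence $b/p<1$ and $bp+\omega_2<(2-b/p)\lambda$. Choose $c\in(1,2-b/p)$ with $c\lambda>bp+\omega_2$, and then choose $\theta\in(b/p,2-c)$. Note that $b^2/\theta\le bp$.

Let $u$ be supported outside $\U_{R_\eps}$. Assumption \ref{ass-3} gives
\[
2|\la Zu,\Pi u\ra|\le\theta\|\Pi u\|^2+\theta^{-1}\|Zu\|^2\le\theta\|\Pi u\|^2+bp\,\|u\|^2+2\theta^{-1}\eps\|u\|_A^2 .
\]
Bounding the remaining terms by the same assumption, we find
\begin{multline*}
q'(u)-c\big(q(u)-\lambda\|u\|^2\big)\\
\ge(2-c-\theta)\|\Pi u\|^2+(c\lambda-bp-\omega_2)\|u\|^2-(2\theta^{-1}+d+1)\,\eps\|u\|_A^2 .
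\end{multline*}
The first two coefficients are positive, so the right side is nonnegative for small $\eps$.
\end{proof}

\section{Absence of positive eigenvalues}\label{sec-main}

\subsection{The weighted inequality}
We call a continuous, piecewise $C^1$ function $k:(0,\infty)\to(0,\infty)$ \emph{admissible} if $k$, $k/r$ and the logarithmic slope $\sigma=rk'/k$ are bounded. The associated radial weight is $F(r)=\int_0^rk(s)\,ds$.

\begin{proposition}\label{prop-weighted}
Let $H\psi=E\psi$ and $\lambda>\Lambda_*$. There are constants $c>1$, $R\ge1$ and $M\ge2$ such that, for every admissible $k$ with $e^F\psi\in L^2$,
\begin{equation}\label{main-ineq}
\int W_k\,e^{2F}|\psi|^2\,dx\le0,
\end{equation}
where
\[
W_k=c(E-\lambda)+(c+2\sigma)k^2-\frac{(\sigma-1)^2k}{4r}-M(1+k^2)\one_{\U_R}.
\]
\end{proposition}

\begin{proof}
Suppose first that $r^2k$ is bounded. Put $g=k/r$, so that $\nabla F=gx$ and $x\cdot\nabla g=(\sigma-1)g$. Then $e^F\in W^{2,\infty}$. We estimate $q'(u)$, for $u=e^F\psi$, from both sides.

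\smallskip
\emph{Upper bound.} We have $\Delta e^F=\big(k^2+(d+\sigma-1)g\big)e^F$ and $e^F\Pi\psi=\Pi u+iu\nabla F$. So \eqref{product} becomes
\[
f=(H-E)u=k^2u-2gXu-(\sigma-1)gu .
\]
Since $\x k^2$ and $\x^2g$ are bounded, $\x f\in L^2$. By \eqref{div} and density,
\[
2\re\int k^2\,\overline u\,Xu\,dx=-\int(x\cdot\nabla k^2)|u|^2\,dx=-2\int\sigma k^2|u|^2\,dx .
\]
Proposition \ref{prop-virial} and completion of a square now give
\begin{equation}\label{upper}
\begin{split}
q'(u)&=-2\int\sigma k^2|u|^2\,dx-\int g\,\Big(4|Xu|^2+2(\sigma-1)\re\big(\overline u\,Xu\big)\Big)\,dx\\
&\le\int\Big(\frac{(\sigma-1)^2k}{4r}-2\sigma k^2\Big)|u|^2\,dx .
\end{split}
\end{equation}

\smallskip
\emph{Lower bound.} Take $c$ and $R_0$ from Lemma \ref{lem-mourre} and let $R=R_0+1$. Fix smooth functions $\chi_0,\chi_1\ge0$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_1=0$ in $\U_{R_0}$ and $\chi_0=0$ outside $\U_R$. Let $u_j=\chi_ju$ and $J=|\nabla\chi_0|^2+|\nabla\chi_1|^2$. From \eqref{virial-form}, \eqref{local} and $\chi_0\nabla\chi_0+\chi_1\nabla\chi_1=0$ we get the localization formula
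\[
q'(u)=q'(u_0)+q'(u_1)-2\la u,Ju\ra .
\]
Applying \eqref{bounded} to $u_0$ and Lemma \ref{lem-mourre} to $u_1$ yields
\[
q'(u)\ge c\big(q(u_1)-\lambda\|u_1\|^2\big)-C_0\big(q(u_0)+\gamma\|u_0\|^2\big)-2\la u,Ju\ra .
\]
By \eqref{energy} with $\phi=\chi_je^F$,
\[
q(u_j)=\int\big(E\chi_j^2+|\nabla\chi_j+\chi_j\nabla F|^2\big)|u|^2\,dx .
\]
Outside $\U_R$ the bracket equals $0$ for $j=0$ and $E+k^2$ for $j=1$, and $J$ vanishes there. Inside $\U_R$ the modulus of the bracket is at most a fixed multiple of $1+k^2$. Hence, with some $M\ge2$ independent of $k$,
\begin{equation}\label{lower}
q'(u)\ge\int\Big(c(E-\lambda+k^2)-M(1+k^2)\one_{\U_R}\Big)|u|^2\,dx .
\end{equation}
Comparing \eqref{upper} and \eqref{lower} gives \eqref{main-ineq}.

\smallskip
For general $k$, apply this to $k_n=k\min\{1,n^2/r^2\}$. The functions $W_{k_n}$ are uniformly bounded, the weights satisfy $F_n\le F$, and on $\U_n$ we have $W_{k_n}=W_k$ and $F_n=F$. So \eqref{main-ineq} follows by dominated convergence.
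\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
Let Assumptions \ref{ass-1}--\ref{ass-3} hold, and let $\Lambda_*$ be given by \eqref{Lambda*}. Suppose that $H\psi=E\psi$ and that $e^{\mu|x|}\psi\in L^2(\R^d)$ for some $\mu\ge0$ with $E+\mu^2>\Lambda_*$. Then $\psi=0$.

In particular, taking $\mu=0$, the operator $H$ has no eigenvalues in $(\Lambda_*,\infty)$.
\end{theorem}

\begin{proof}
Fix $\lambda\in(\Lambda_*,E+\mu^2)$ and put $\delta=E+\mu^2-\lambda>0$. Take $c$, $R$ and $M$ from Proposition \ref{prop-weighted}. For a large parameter $\tau\ge R$ define
\begin{equation}\label{weight}
k(r)=\begin{cases}
(\mu+\tau R^{-1/2})\,(r/R)^{M/2}, & r\le R,\\[2pt]
\mu+\tau\,r^{-1/2}, & R\le r\le\tau^4,\\[2pt]
\mu+\tau^7r^{-2}, & r\ge\tau^4 .
\end{cases}
\end{equation}
This function is admissible. Since $F-\mu r$ is bounded, $e^F\psi\in L^2$, and \eqref{main-ineq} applies. Below, $a$ and $C$ denote positive constants independent of $\tau$ and $r$.

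For $r<R$ we have $2\sigma=M$, $k\ge a\tau r^{M/2}$ and $k/r\le C\tau$. Hence
\begin{equation}\label{inside}
W_k\ge a^2\tau^2r^M-C\tau\qquad(r<R).
\end{equation}

For $r>R$ write $k=\mu+\kappa$. Then $\sigma k=r\kappa'$, $-2\le\sigma\le0$ and $k^2\ge\mu^2+k\kappa$. Therefore
\[
W_k\ge c\delta+k\,\big(c\kappa+2r\kappa'-3/r\big).
\]
If $R<r<\tau^4$, the bracket equals $(c-1)\tau r^{-1/2}-3/r$, which is nonnegative once $\tau\ge3/(c-1)$. If $r>\tau^4$, then $\kappa\le1/\tau$ and $r\kappa'=-2\kappa$. So the bracket is at least $-6/\tau$, while $k\le\mu+1$. As $c>1$, it follows that for large $\tau$
\begin{equation}\label{outside}
W_k\ge\delta\qquad(r>R).
\end{equation}

Now fix $0<\rho<R/2$. By \eqref{inside} and \eqref{outside}, for large $\tau$ we have $W_k\ge\delta$ outside $\U_\rho$ and $W_k\ge-C\tau$ in $\U_\rho$. Since $F$ is increasing, \eqref{main-ineq} gives
\[
\delta\,e^{2F(2\rho)}\int_{r>2\rho}|\psi|^2\,dx\le C\tau\,e^{2F(\rho)}\|\psi\|^2 .
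\]
But $F(2\rho)-F(\rho)\ge a\tau\rho^{1+M/2}$. Letting $\tau\to\infty$, we see that $\psi=0$ outside $\U_{2\rho}$. Since $\rho$ is arbitrary, $\psi=0$.
\end{proof}

\begin{remark}
Each line of \eqref{weight} has one task. The first makes $F$ convex enough to absorb the constant $M$, which is why no smallness is needed. The second lets $k$ decrease slowly enough to keep $W_k$ positive. The third makes $F-\mu r$ bounded. It starts only where $k-\mu=1/\tau$, so its cost in $W_k$ is $O(1/\tau)$. Flattening a linear weight $\tau r$ at the same rate would cost $O(\tau^2)$. This is the point at which the separate proof of rapid decay is avoided.
\end{remark}

\section{Examples}\label{sec-ex}

\subsection{The Miller--Simon fields}
For $V=0$ the threshold is $\Lambda_*=\beta^2$. It cannot be lowered. For a smooth radial field in $\R^2$ equal to $\beta/r$ for large $r$, the eigenvalues are dense in $[0,\beta^2]$; see \cite{ms}, and \cite[Sec.~5.1]{ahk} for the constant.

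\subsection{Pauli operators in the plane}
Let $d=2$ and $B\in L^p_{\rm loc}$ with $p>2$, and suppose that $\beta=\limsup_{|x|\to\infty}|x||B(x)|$ is finite. The functions $B$ and $|\tB|^2=|x|^2B^2$ lie in $L^{p/2}+L^\infty$. By the Sobolev and diamagnetic inequalities they are form bounded with arbitrarily small $\alpha$. Our assumptions thus hold with $V_1=\pm B$, $V_2=0$, $\omega_1=\beta$ and $\omega_2=0$. By Theorem \ref{thm-main}, the components $(P-A)^2\pm B$ of the Pauli operator have no eigenvalues above $2\beta^2$. For the same splitting, \eqref{Lambda} gives $4\beta^2$.

\end{document}
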